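# Rank of hypergraph states and local unitary equivalence to graph states

Claude

*Autonomous unpublished manuscript*

We study how large a hyperedge can be when a hypergraph state is equivalent to a graph state under local unitary transformations. We first prove that the local unitaries can be taken to consist of Clifford gates and one layer of phase gates whose orders are powers of two. Then we bound the powers of two in the denominators of Pauli expectation values. It follows that no $n$-qubit hypergraph state ($n\ge3$) with a hyperedge on more than $n/3+1$ vertices is equivalent to a graph state. This bound is optimal up to a factor $4/3$: for every $k\ge3$ we construct a hypergraph state of rank $k$ on $4k-6$ qubits that is equivalent to a graph state. In particular, such an equivalence for rank at least three first occurs on exactly six qubits.

## I. INTRODUCTION

*Graph states* [1] are among the best understood multipartite entangled states. *Hypergraph states* [2, 3] extend them by allowing controlled phase gates on any number of qubits; Ref. [4] is a recent review. Entanglement is unchanged by local unitary (LU) transformations, so a basic question is which hypergraph states are merely graph states written in another local basis.

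Qu, Ma, Bao, Wang and Li [5] proved that an $n$-vertex hypergraph containing the hyperedge of all $n$ vertices is not LU equivalent to a hypergraph without it, and hence, for $n\ge3$, not to any graph. Their proof uses the parity of a Hamming weight that enters the local entropic measure. Ref. [6] shows that LU equivalence among these hypergraphs reduces to local Pauli equivalence. Refs. [6, 7] classify the four-qubit case, and Ref. [8] separates particular families from graph states by their continuous symmetries. In the opposite direction, Tsimakuridze and Gühne [9] found a seven-qubit hypergraph state with a three-vertex hyperedge that is LU equivalent to a graph state. The direct extension of their example to a $k$-vertex hyperedge uses $2^k-1$ qubits.

Let $\kappa(n)$ be the largest size of a hyperedge in an $n$-vertex hypergraph that is LU equivalent to a graph. To our knowledge, earlier work places $\kappa(n)$ only between about $\log_2 n$ and $n-1$. The aim of this paper is to prove that
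$$\left\lfloor \frac{n+6}{4}\right\rfloor\le \kappa(n)\le\left\lfloor \frac n3\right\rfloor+1\qquad(n\ge3).\tag{1}$$
Thus one hyperedge on more than $n/3+1$ vertices rules out equivalence to a graph, whatever the other hyperedges are.

The upper bound applies the parity argument of Ref. [5] to the state that remains when the qubits outside a hyperedge are measured. We compare powers of two in Pauli expectation values, an idea that Beverland, Campbell, Howard and Kliuchnikov [10] used, as the *dyadic monotone*, to bound gate counts. These powers of two are not LU invariants, so we must first determine which local unitaries can occur. When both states are stabilizer states, this is done by the method of minimal supports [11–13]. We combine that method with an arithmetic argument which allows one of the states to be an arbitrary hypergraph state.

Sec. II fixes notation and recalls facts about stabilizer states. Sec. III proves the estimates on powers of two. Sec. IV gives a normal form for the hypergraph states that are LU equivalent to graph states. Sec. V proves (1), and Sec. VI concludes.

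## II. PRELIMINARIES

A *hypergraph* $g=([n],E)$ has vertex set $[n]=\{1,\dots,n\}$ and a set $E$ of subsets of $[n]$, called *hyperedges*. Its *rank* is the largest size of a hyperedge. Its Boolean function and its state are
$$f_g(x)=\bigoplus_{e\in E}\prod_{j\in e}x_j,\qquad |g\rangle=2^{-n/2}\sum_{x\in\mathbb F_2^n}(-1)^{f_g(x)}|x\rangle .$$
Every Boolean function arises in this way, and its degree is the rank. Two hypergraphs are *LU equivalent* if a product $U_1\otimes\dots\otimes U_n$ of one-qubit unitaries maps one state to the other. Global phases are ignored.

We identify subsets of $[n]$ with vectors in $\mathbb F_2^n$. The Pauli matrices are $\sigma=(X,Y,Z)$, and a *Pauli string* is a tensor product of $I,X,Y,Z$. We write $Z_S=\prod_{j\in S}Z_j$, and likewise $X_S$ and $Y_S$. The expectation value of a Pauli string in $|g\rangle$ lies in $\mathbb Z[1/2]$. It vanishes if the string has an odd number of factors $Y$, or if the string is $Z_S$ with $S\neq\varnothing$.

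For numbers $\zeta_1,\dots,\zeta_n$ put $\zeta^y=\prod_{j\in y}\zeta_j$ and $\zeta^{my}=(\zeta^y)^m$. Then
$$\zeta^y\zeta^{y'}=\zeta^{y\oplus y'}\,\zeta^{2(y\cap y')}.\tag{2}$$
A *code* is a linear subspace $C\subseteq\mathbb F_2^n$, and $C|_N$ is its projection onto the coordinates in $N$.

Let $\omega=e^{i\pi/4}$. A *dyadic root* is a root of unity whose order is a power of two. We fix an extension $v$ of the 2-adic valuation to the algebraic numbers, with $v(2)=1$ and $v(0)=\infty$. It satisfies $v(ab)=v(a)+v(b)$, $v(a+b)\ge\min(v(a),v(b))$ and $v(1\pm i)=1/2$. A dyadic root $\eta$ has $v(\eta)=0$ and $v(\eta-1)>0$. Hence a sum of an even number of dyadic roots has positive valuation.

We use three known facts.

(F1) Up to normalization, the stabilizer states are the states $X_{y_0}\sum_{y\in C}i^{|l\cap y|}(-1)^{q(y)}|y\rangle$, where $C$ is a code, $y_0,l\in\mathbb F_2^n$, and $q$ has degree at most two with $q(0)=0$ [14]. Each of them is equivalent to a graph state under local Clifford gates [15].

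(F2) A *minimal support* of a graph state is an inclusion-minimal set among the supports of its nonidentity stabilizer elements. Every qubit belongs to a minimal support [16, Theorem 1].

(F3) A minimal support $L$ is the support of either one or three stabilizer elements. In the second case $|L|$ is even, and the three elements have distinct Pauli factors at each qubit of $L$ [11].

For a connected graph with $n\ge3$, the second case of (F3) requires $|L|\ge4$, since otherwise $L$ would be unentangled with the other qubits.

## III. DYADIC VALUATIONS

In this section we show that a hyperedge forces large denominators, and we bound the denominators that phase gates can produce. Recall that a Boolean function of $k$ variables has odd Hamming weight exactly when it has degree $k$ [5, Corollary 2].

*Proposition 1.* Let $K$ be a hyperedge of $g$ with $k=|K|\ge3$, and let $J=[n]\setminus K$. For an operator $O$ on the qubits of $K$, put
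$$\beta(O)=\sum_{S\subseteq J}\langle g|OZ_S|g\rangle .\tag{3}$$
If $P$ is a nondiagonal Pauli string on $K$ with an even number of factors $Y$, then $2^{k-2}\beta(P)$ is an odd integer.

*Proof.* The operator $\sum_S Z_S$ is $2^{|J|}$ times the projector onto $x_J=0$. Thus $\beta(P)$ is the expectation value of $P$ in the $k$-qubit hypergraph state of $f=f_g|_{x_J=0}$. The function $f$ has degree $k$, so its weight is odd. Write $P=\pm X_aZ_b$ with $a\ne0$ and $a\cdot b=0$, and choose $t\in a$. The function $h(x)=f(x)\oplus f(x\oplus a)\oplus b\cdot x$ is invariant under $x\mapsto x\oplus a$, so
$$\beta(P)=\pm2^{1-k}\sum_{x\in\mathbb F_2^K,\ x_t=0}(-1)^{h(x)}.$$
On the hyperplane $x_t=0$, the linear function $b\cdot x$ has even weight because $k-1\ge2$. The weight $w$ of $h$ on this hyperplane therefore has the parity of the weight of $f$. The last sum equals $2^{k-1}-2w\equiv2\pmod4$. ∎

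The next statement extends the familiar fact that doubly even codes are self-orthogonal.

*Proposition 2.* Let $C$ be a code, and let $\lambda_1,\dots,\lambda_n$ be dyadic roots with $\lambda^y=1$ for all $y\in C$. If $N=\{j:\lambda_j^2\ne1\}$, then $\dim C|_N\le|N|/2$.

*Proof.* Let $N_m$ be the set of $j$ for which $\lambda_j$ has order $2^m$. Let $C_m$ be the subcode that vanishes on every $N_{m'}$ with $m'>m$. For $m\ge2$ and $y,y'\in C_m$, (2) gives $\lambda^{2(y\cap y')}=1$. Raising this to the power $2^{m-2}$ shows that $|y\cap y'\cap N_m|$ is even. Hence $C_m|_{N_m}$ is self-orthogonal, and
$$\dim C_m-\dim C_{m-1}=\dim C_m|_{N_m}\le|N_m|/2 .$$
Now sum over $m\ge2$ and use $\dim C|_N=\dim C-\dim C_1$. ∎

*Proposition 3.* Let $C$ be a code and $\varnothing\ne D\subseteq[n]$. For $j\in D$ let $\zeta_j$ be a dyadic root with $\zeta_j^4\ne1$, and suppose that $\zeta^{4(y\cap D)}=1$ for all $y\in C$. Then, for every $u\subseteq D$ and $b\in\mathbb F_2^n$, the number
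$$\mu=\frac1{|C|}\sum_{y\in C}(-1)^{b\cdot y}\zeta^{2(y\cap u)}$$
satisfies $v(\mu)>-|D|/2$.

*Proof.* Let $N=\{j\in D:\zeta_j^8\ne1\}$. Proposition 2, with $\lambda_j=\zeta_j^4$ on $D$ and $\lambda_j=1$ elsewhere, gives $r:=\dim C|_N\le|N|/2$. For $j\in u\setminus N$ we have $\zeta_j^2=\pm i$, and so
$$\zeta_j^{2y_j}=\frac{1+\zeta_j^2}{2}\left(1-\zeta_j^2(-1)^{y_j}\right).$$
Expanding these factors gives
$$\mu=c\sum_{s\subseteq u\setminus N}(-1)^{|s|}\zeta^{2s}\mu_s,\qquad \mu_s=\frac1{|C|}\sum_{y\in C}(-1)^{(b\oplus s)\cdot y}\zeta^{2(y\cap u\cap N)},\tag{4}$$
where $v(c)=-|u\setminus N|/2$.

(i) Suppose that $N\ne\varnothing$. Averaging first over the subcode that vanishes on $N$ shows that $\mu_s$ is zero or an average of $2^r$ dyadic roots. Thus $v(\mu_s)>-r$ if $r\ge1$, and $v(\mu_s)\ge0$ if $r=0$. In both cases $v(\mu_s)>-|N|/2$, and the claim follows from (4).

(ii) Suppose that $N=\varnothing$. Then $\mu_s\in\{0,1\}$, so $v(\mu)\ge-|u|/2$. This suffices unless $u=D$. Since $\zeta_j^4=-1$ on $D$, every $y\in C$ has even weight on $D$. For $u=D$ this gives $\mu_s=\mu_{s\oplus D}$. The sum over $s$ in (4) then consists of an even number of dyadic roots, so it has positive valuation. ∎

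## IV. LOCAL UNITARY TRANSFORMATIONS

In Propositions 4 and 5 we assume that $|g\rangle=U_1\otimes\dots\otimes U_n|G\rangle$, where $G$ is a connected graph and $n\ge3$. An *axis* of qubit $j$ is a unit vector $e\in\mathbb R^3$, taken up to sign, such that $U_j^\dagger(e\cdot\sigma)U_j$ is $\pm X$, $\pm Y$ or $\pm Z$. Each qubit has three mutually orthogonal axes.

For a minimal support $L$ of $|G\rangle$, let $T_L\in(\mathbb R^3)^{\otimes L}$ be the tensor of expectation values in $|g\rangle$ of the Pauli strings with support $L$. By (F3),
$$T_L=\sum_{a=1}^{\nu}\pm\bigotimes_{j\in L}e_{j,a},\qquad\nu\in\{1,3\},\tag{5}$$
where the $e_{j,a}$ are distinct axes of qubit $j$. The entries of $T_L$ lie in $\mathbb Z[1/2]$. Moreover $R^{\otimes L}T_L=T_L$ for $R=\operatorname{diag}(1,-1,1)$.

*Proposition 4.* Every qubit has an axis that is a coordinate vector or one of $(1,0,\pm1)/\sqrt2$. If $\nu=3$ in (5), then $R$ permutes the axes of each qubit of $L$.

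*Proof.* Fix a qubit $j$ and a minimal support $L\ni j$, which exists by (F2). We first find an axis $e$ of qubit $j$ such that $ee^T$ lies in the ring $\mathcal M$ of $3\times3$ matrices over $\mathbb Z[1/2]$.

(i) Let $\nu=1$. Contracting two copies of $T_L$ over all qubits except $j$ gives $ee^T\in\mathcal M$ for $e=e_{j,1}$. Invariance of $T_L$ gives $Re=\pm e$.

(ii) Let $\nu=3$, and take four copies of $T_L$. At one qubit of $L\setminus\{j\}$, contract copy 1 with copy 2 and copy 3 with copy 4. At the other qubits of $L\setminus\{j\}$, contract 1 with 3 and 2 with 4. The result is $\sum_a e_{j,a}^{\otimes4}$. As a map on matrices, this is the orthogonal projection $\Pi$ onto the commutative algebra $\mathcal A$ spanned by the three projectors $e_{j,a}e_{j,a}^T$. Hence $\Pi\mathcal M\subseteq\mathcal M$ and $R\mathcal AR=\mathcal A$. The latter shows that $R$ permutes the axes.

The ring $\mathcal O=\mathcal A\cap\mathcal M=\Pi\mathcal M$ is free of rank three over $\mathbb Z[1/2]$. It is an orthogonal direct summand of $\mathcal M$ for the form $\operatorname{Tr}(A^TA')$, whose Gram determinant on $\mathcal M$ is 1. On $\mathcal A$ this form is the trace form of the algebra. Thus the discriminant of $\mathcal O$ is a unit of $\mathbb Z[1/2]$. It follows that $\mathcal O$ is the integral closure of $\mathbb Z[1/2]$ in $\mathbb Q\mathcal O$, which is a product of number fields.

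If $\mathbb Q\mathcal O$ were a cubic field, its discriminant would have no odd prime factor. This is impossible. Indeed, by the standard bound on the different, 2 divides the discriminant of a cubic field at most three times, while by Minkowski's bound its absolute value exceeds 12 [17, Ch. III, §2]. So $\mathbb Q\mathcal O$ has a factor $\mathbb Q$. The identity of this factor is an idempotent of trace one in $\mathcal O$, and hence equals $ee^T$ for an axis $e$.

In both cases $e=p/|p|$ for a primitive integer vector $p$, and $|p|^2$ is a power of two. A primitive sum of three squares is not divisible by four, so $|p|^2\in\{1,2\}$. The only vectors not listed in the statement are $(1,\pm1,0)/\sqrt2$ and $(0,1,\pm1)/\sqrt2$. For these $Re\perp e$, so we are in case (ii). Then $Re$ is a second axis, and the third axis is a coordinate vector. ∎

The next proposition removes the second alternative of Proposition 4.

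*Proposition 5.* Every qubit has an axis that is a coordinate vector.

*Proof.* Let $H$ be the set of qubits with no such axis. For each $j$ choose an axis $e_j$ as in Proposition 4, taking a coordinate vector if $j\notin H$. Choose $W_j$ with $W_jZW_j^\dagger=\pm e_j\cdot\sigma$, such that $W_j$ is a Clifford gate for $j\notin H$ and is real orthogonal for $j\in H$. Then
$$U_j=W_j\operatorname{diag}(1,\zeta_j)V_j$$
with $|\zeta_j|=1$ and $V_j$ a Clifford gate. Apply (F1) to $\bigotimes_jV_j|G\rangle$. We remove the shift $y_0$ by replacing $(W_j,\zeta_j,V_j)$ with $(W_jX,\zeta_j^{-1},XV_j)$ for $j\in y_0$, and we move the factors $i$ from the $V_j$ to the $\zeta_j$. With $W=\bigotimes_jW_j$ this gives
$$|g\rangle=W|\varphi\rangle,\qquad|\varphi\rangle=|C|^{-1/2}\sum_{y\in C}\alpha(y)|y\rangle,\qquad\alpha(y)=(-1)^{q(y)}\zeta^y.\tag{6}$$

(i) We first show that $\zeta^{4(y\cap H)}=1$ for all $y\in C$. For $j\in H$, conjugation by $W_j^\dagger$ sends $Y$ to $\pm Y$, and sends $X$ and $Z$ to matrices $(\pm X\pm Z)/\sqrt2$. Expanding $|g\rangle\langle g|$ in Pauli strings, we see that $\rho=|\varphi\rangle\langle\varphi|$ has entries in $\mathbb Z[\omega,1/2]$ and satisfies
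$$\tau(\rho)=Y_H\,\rho\,Y_H.\tag{7}$$
Here $\tau$ is the field automorphism $\omega\mapsto-\omega$, applied entrywise. It fixes $i$ and negates $\sqrt2$.

The number $\alpha(y)=|C|\langle y|\rho|0\rangle$ lies in $\mathbb Z[\omega,1/2]$ and has modulus one. Only one prime of $\mathbb Z[\omega]$ lies above 2, so $\alpha\bar\alpha=1$ forces $\alpha(y)=\sum_{l=0}^3c_l\omega^l$ with integers $c_l$. The rational part of $|\alpha(y)|^2$ is $\sum_l c_l^2$, so $\alpha(y)$ is a power of $\omega$. In particular $\tau(\alpha(y))=\pm\alpha(y)$.

The $(0,0)$ entry of (7) shows that $H\in C$. The $(y,0)$ entry then gives $\alpha(y)\alpha(H)=\pm\alpha(y\oplus H)$. Squaring and using (2) yields $\zeta^{4(y\cap H)}=1$.

(ii) Suppose that $H\ne\varnothing$. For $j\in H$ we have $\zeta_j^4\ne1$, since otherwise $(0,1,0)$ would be an axis. By (i), $C|_H\ne\mathbb F_2^H$. So some $Z_b$ with $\varnothing\ne b\subseteq H$ stabilizes $\bigotimes_jV_j|G\rangle$, and $H$ contains a minimal support $L$ of $|G\rangle$.

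For $j\in H$, the third components of the three axes have absolute values $1/\sqrt2$, $c_j/\sqrt2$ and $s_j/\sqrt2$, where $c_j^2+s_j^2=1$. Since $(0,1,0)$ is not an axis, we have $c_j,s_j>0$, and $e_j$ is the only axis that is an eigenvector of $R$.

If $\nu=1$, then (5) gives $\langle g|Z_L|g\rangle\ne0$, which is impossible. If $\nu=3$, then by Proposition 4 the map $R^{\otimes L}$ permutes the three terms of (5). A term that has the factor $e_j$ at one qubit is mapped to itself, so it has the factor $e_j$ at every $j\in L$. After exchanging $c_j$ and $s_j$ where necessary, we obtain
$$2^{|L|/2}\,|\langle g|Z_L|g\rangle|\ge1-\prod_{j\in L}c_j-\prod_{j\in L}s_j>0 .$$
The last inequality holds because $|L|>2$ and $c_jc_{j'}+s_js_{j'}\le1$. This is again impossible, so $H=\varnothing$. ∎

We can now describe all hypergraph states that are LU equivalent to graph states.

*Corollary 6.* A hypergraph $g$ is LU equivalent to a graph if and only if $|g\rangle$ has the form (6) with $q$ of degree at most two, all $W_j$ Clifford gates and all $\zeta_j$ dyadic roots. In such a form, put $A_j=W_jZW_j^\dagger$ and $B=\{j:A_j=\pm Y\}$. Then
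$$\zeta^{4(y\cap B)}=1\quad\text{and}\quad\zeta^{4((y\cap u)\setminus B)}=1\qquad\text{for all }y,u\in C.\tag{8}$$

*Proof.* (i) "If" follows from (F1).

(ii) "Only if". The state $|g\rangle$ factorizes over the components of the graph. Each factor is a hypergraph state, because its amplitudes are proportional to those of $|g\rangle$ with the other variables fixed. Hypergraph states of at most two qubits already have the required form, and the form is preserved by tensor products. So we may assume that the graph is connected and $n\ge3$.

Proposition 5 gives (6) with Clifford gates $W_j$. Then $\alpha(y)$ is a power of $\omega$ lying in $\mathbb Q(i)$, so
$$\zeta^{4y}=1\qquad(y\in C).\tag{9}$$
Consider the subgroup of $\mathbb Z^n$ generated by the words of $C$, viewed as 0–1 vectors. By (9), the homomorphism $z\mapsto\prod_j\zeta_j^{z_j}$ maps this subgroup into the group of dyadic roots. That group is divisible, so the restriction extends to a homomorphism from $\mathbb Z^n$ into it. This replaces the $\zeta_j$ by dyadic roots without changing $|\varphi\rangle$.

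(iii) It remains to prove (8). Equation (9) holds in any such form, for the same reason as above. Since $|g\rangle$ is real, $|\varphi\rangle$ is proportional to $W^\dagger\overline W\,|\overline\varphi\rangle$. Conjugation by $W_j^\dagger\overline{W_j}$ fixes each Pauli matrix up to sign, and it negates $Z$ exactly when $j\in B$. Thus $W^\dagger\overline W$ is proportional to $X_BZ_b$ for some $b$. Consequently $B\in C$, and
$$\alpha(y)\alpha(y\oplus B)=(-1)^{q(y)\oplus q(y\oplus B)}\,\zeta^B\,\zeta^{2(y\setminus B)}$$
is a constant times $(-1)^{b\cdot y}$ on $C$. The function $q(y)\oplus q(y\oplus B)$ is affine, so $y\mapsto\zeta^{2(y\setminus B)}$ is a character of $C$. By (2), this gives the second identity in (8). Taking $u=y$ in it and using (9) gives the first. ∎

## V. RANK AND GRAPH STATES

We begin with the lower bound in (1). As in Ref. [9], we apply rotations by $\pi/4$ to qubits that hold parities. The four parities in each block below are those of the Margolus relative-phase Toffoli gate [18]. We chain the blocks so that each one raises the rank by one.

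*Proposition 7.* For every $k\ge3$ there is a hypergraph of rank $k$ on $4k-6$ vertices that is LU equivalent to a graph.

*Proof.* Let $m=k-2$. Take two variables $p,p'$ and $m$ blocks of four variables. For a block $x=(x_1,x_2,x_3,x_4)$ put
$$s=x_1\oplus x_2\oplus x_3\oplus x_4,\quad c=x_2\oplus x_4,\quad d=x_3\oplus x_4,\quad Q=\bigoplus_{l<l'}x_lx_{l'},$$
and let $s_j,c_j,d_j,Q_j$ denote these functions of the $j$th block. Define $g$ by
$$F_1=p,\qquad F_{j+1}=s_jF_j\oplus c_j,\qquad f_g=p'F_{m+1}\oplus\bigoplus_{j=1}^m(d_jF_j\oplus Q_j).\tag{10}$$
The part of highest degree is $pp's_1\cdots s_m$. So $g$ has rank $k$, and it has $4m+2=4k-6$ vertices.

Define one-qubit unitaries $U^\pm$ by $\langle x|U^\pm|y\rangle=2^{-1/2}i^x(-1)^{xy}\omega^{\pm y}$, and let $U=U^+\otimes U^+\otimes U^+\otimes U^-$. For bits $w,a,b$ put $y(w,a,b)=(w,\,w\oplus a,\,w\oplus b,\,w\oplus a\oplus b)$. Then $y_1+y_2+y_3-y_4=2(w\oplus ab)$ as integers, and $x\cdot y=ws\oplus ac\oplus bd$. Using $1+i(-1)^s=(1+i)i^{-s}$ and $i^{|x|-s}=(-1)^Q$, we get
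$$\sum_{w}\langle x|U|y(w,a,b)\rangle=\frac{i^{|x|}}4(-1)^{ac\oplus bd}\sum_wi^{w\oplus ab}(-1)^{ws}=\frac{1+i}4(-1)^{abs\oplus ac\oplus bd\oplus Q}.\tag{11}$$

Now consider the vector
$$\sum_{w,a,b\in\mathbb F_2^m}(-1)^{\sum_{j<m}a_jb_{j+1}}\,|b_1\rangle\otimes\bigotimes_{j=1}^m|y(w_j,a_j,b_j)\rangle\otimes|a_m\rangle .$$
Its basis labels depend linearly and injectively on $(w,a,b)$. By (F1) it is, after normalization, LU equivalent to a graph state. Apply $U$ to every block, and label the first and last qubits by $p$ and $p'$. By (11), the resulting amplitudes are a nonzero constant times
$$\sum_{a_1,\dots,a_{m-1}}\ \sum_{b_2,\dots,b_m}(-1)^{\sum_{j\le m}[a_j(s_jb_j+c_j)+b_jd_j+Q_j]+\sum_{j<m}a_jb_{j+1}},$$
where $b_1=p$ and $a_m=p'$. The sum over $a_j$ forces $b_{j+1}=s_jb_j\oplus c_j$. Hence $b_j=F_j$ for all $j$, and the expression equals $2^{m-1}(-1)^{f_g}$. ∎

For $k=3$, (10) is the six-vertex hypergraph with $f_g=pp's\oplus p'c\oplus pd\oplus Q$. We now come to the main result.

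*Proposition 8.* If a hypergraph $g$ on $n$ vertices has a hyperedge of size $k\ge3$ and is LU equivalent to a graph, then $n\ge3k-3$.

*Proof.* Let $K$ be the hyperedge and $J=[n]\setminus K$. We must show that $|J|\ge2k-3$. Use the form of Corollary 6, and put $M=\{j\in K:A_j\ne\pm Z\}$. We choose a Pauli string $P$ according to two cases.

(a) If $M$ contains a qubit with $A_j=\pm X$, or two qubits with $A_j=\pm Y$, let $P=I$.

(b) Otherwise $M\subseteq B$ and $|M|\le1$. Let $P=X_t$, where $t$ is any qubit of $K\setminus M$.

Put $O=P\prod_{j\in M}(I+A_j)$ and expand it into Pauli strings. Strings with an odd number of factors $Y$ contribute nothing to (3). In case (a), the remaining strings are indexed by a nonzero subspace of $\mathbb F_2^M$. They are the identity, for which $\beta(I)=1$, and an odd number of nondiagonal strings. In case (b), only $X_t$ remains. In both cases Proposition 1 gives $v(\beta(O))=2-k$. Hence there is $S\subseteq J$ with
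$$v(\langle g|OZ_S|g\rangle)\le2-k.\tag{12}$$

We evaluate this expectation value by (6). Up to a power of $i$, we have $W^\dagger PZ_SW=X_uZ_b$, where $u$ is the set of $j$ for which $PZ_S$ anticommutes with $A_j$. So $u\subseteq J$ in case (a), and $u\subseteq J\cup\{t\}$ in case (b). The operator $W^\dagger\prod_{j\in M}(I+A_j)W$ is $2^{|M|}$ times the projector onto the strings that vanish on $M$. Let $C'$ be the subcode of $C$ that vanishes on $M$. The expectation value is nonzero by (12), so $u\in C$. By (2), it equals a dyadic root times
$$\frac{2^{|M|}|C'|}{|C|}\cdot\frac1{|C'|}\sum_{y\in C'}(-1)^{b'\cdot y}\zeta^{2(y\cap u)}\tag{13}$$
for some $b'$, because $q(y)\oplus q(y\oplus u)$ is affine. The first factor in (13) is an integer.

Define
$$D=\{j\in(u\setminus B)\cup(J\cap B):\ \zeta_j^4\ne1\}.$$
Since $u\cap B\subseteq J$, each $j\in u\setminus D$ has $\zeta_j^2=\pm1$. After changing $b'$, we may therefore replace $u$ by $u\cap D$ in (13). Since $K\cap B\subseteq M$, every $y\in C'$ has $y\cap B=y\cap J\cap B$. The two identities in (8) thus give $\zeta^{4(y\cap D)}=1$ for all $y\in C'$.

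If $D$ were empty, (13) would be an integer, contrary to (12). So Proposition 3 applies to $C'$ and $D$. Together with (12) it gives $2-k>-|D|/2$, that is,
$$|D|\ge2k-3.\tag{14}$$
In case (a) we have $D\subseteq J$, and the proof is complete.

In case (b) we have $D\subseteq J\cup\{t\}$. Suppose that $|J|\le2k-4$. Then (14) forces $D=J\cup\{t\}$, so $\zeta_t^4\ne1$ and $u\setminus B=(J\setminus B)\cup\{t\}$. By (8),
$$\zeta_t^{4y_t}=\zeta^{-4((y\cap J)\setminus B)}\qquad\text{for all }y\in C.$$
This holds for every $t\in K\setminus M$, and the right-hand side does not depend on $t$. Choose distinct $t,t'\in K\setminus M$, which is possible since $k\ge3$. Both $A_t$ and $A_{t'}$ are $\pm Z$, and measuring $Z_t$ and $Z_{t'}$ on $|g\rangle$ can give all four outcomes. So some $y\in C$ has $y_t=1$ and $y_{t'}=0$. This gives $\zeta_t^4=1$, a contradiction. ∎

*Corollary 9.* The bounds (1) hold for all $n\ge3$. In particular,
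$$\kappa(3)=\kappa(4)=\kappa(5)=2,\quad\kappa(6)=\kappa(7)=\kappa(8)=3,\quad\kappa(10)=\kappa(11)=4,\quad\kappa(14)=5.$$

*Proof.* The upper bound follows from Proposition 8. For $n\le5$, the lower bound is attained by any graph with an edge. For $n\ge6$, apply Proposition 7 with $k=\lfloor(n+6)/4\rfloor$ and add isolated vertices. ∎

Note that Proposition 8 also covers states that the local entropic measures of Ref. [5] cannot distinguish from graph states. For instance, take one hyperedge of size $k\ge4$ and join each of its vertices to a new vertex by an ordinary edge. Every one-qubit reduced state is maximally mixed, as for a connected graph. Nevertheless $n=2k<3k-3$, so this hypergraph is not LU equivalent to a graph.

## VI. CONCLUSIONS

We have given a normal form for the hypergraph states that are LU equivalent to graph states. It implies that any hyperedge on more than $n/3+1$ vertices excludes such an equivalence, whereas Ref. [5] required a hyperedge on all $n$ vertices. An explicit family shows that hyperedges on about $n/4$ vertices do not exclude it. The threshold is therefore linear in $n$. The least number of qubits for which a hypergraph of rank at least three is LU equivalent to a graph is six, one fewer than in the example of Ref. [9].

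For general rank $k\ge3$, the least number of qubits lies between $3k-3$ and $4k-6$. These agree for $k=3$. We have not determined the exact value for $k\ge4$.
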